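# Kuznetsov's equation with large pressure: global well-posedness up to a sharp threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove global well-posedness and exponential decay for Kuznetsov's equation in the maximal-regularity class of Meyer and Wilke, without assuming that the pressure is small. The data must satisfy an explicit amplitude bound. Smallness is required only in weak norms and in a scale-invariant Kato norm of the velocity. In dimensions $n\ge2$, examples of finite-time breakdown show that the constant in the amplitude bound is optimal and that the Kato norm cannot be replaced by the $L_n$ norm.

## 1. Introduction and results

Let $\Omega\subset\mathbb R^n$ be a bounded domain with smooth boundary $\Gamma$, and let $b,c,k>0$ and $\kappa\ge0$. We study
$$
\begin{gathered}
u_{tt}-c^2\Delta u-b\Delta u_t=(ku^2+|v|^2)_{tt},\qquad v_t=-\kappa\nabla u,\\
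u|_\Gamma=g,\qquad (u,u_t,v)(0)=(u_0,u_1,v_0).
\end{gathered}\tag{1}
$$
Multiplying the velocity in [MW] by $\sqrt{\rho_0}$ gives (1) with $\kappa=\rho_0^{-1/2}$. The case $\kappa=0$, $v_0=0$ is Westervelt's equation. The potential form
$$
\psi_{tt}-c^2\Delta\psi-b\Delta\psi_t=(k\psi_t^2+\kappa^2|\nabla\psi|^2)_t,\qquad \psi|_\Gamma=0,\qquad(\psi,\psi_t)(0)=(\psi_0,\psi_1)\tag{2}
$$
is the case $u=\psi_t$, $v=-\kappa\nabla\psi$, $g=0$, with $u_1$ determined by (2) at $t=0$. These equations degenerate at $u=1/(2k)$.

Let $\lambda_0$ be the first Dirichlet eigenvalue of $-\Delta$. Throughout,
$$
a=c^2/b,\qquad \omega_0=\min\{b\lambda_0/2,a\},\qquad 0<\omega<\omega_0,\qquad p>\max\{1,n/2\}.
$$
We write $\|\cdot\|_r$ and $\|\cdot\|_{2,p}$ for the norms of $L_r(\Omega)$ and $W^2_p(\Omega)$, and set
$$
E(J)=W^2_p(J;L_p)\cap W^1_p(J;W^2_p),\qquad E_\omega=\{u:e^{\omega t}u\in E(\mathbb R_+)\}.
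$$
Data are *admissible* if $v_0\in W^1_p(\Omega)^n$ and $(g,u_0,u_1)$ are the traces of some $u^*\in E_\omega$. The traces carry the quotient norm. For $p\ne3/2$, admissibility is exactly the set of regularity and compatibility conditions in [MW, Theorem 1]; see [MW, §3]. A *solution* on $[0,T)$ satisfies (1), $u<1/(2k)$ on $[0,T)\times\overline\Omega$, and $u\in E(0,T')$ for all $T'<T$.

### Previous results

Small-data global existence for $n\le3$ is due to Mizohata and Ukai [MU] and Kaltenbacher and Lasiecka [KL]. The strongest results I know for the Dirichlet problem are the following.

* **Meyer and Wilke [MW]** obtain, for $p\ne3/2$, a unique solution $u\in E_\omega$ depending analytically on the data. The data must be small in the full admissible norm. In particular, $(u_0,u_1,v_0)$ must be small in $W^2_p\times W_p^{2-2/p}\times W^1_p$.
* **Boudjeriou and Winkler [BW]** reduce the smallness assumption to first-order norms when $g=0$. They obtain global classical solutions of (2), decaying at some exponential rate, if $\|\nabla\psi_0\|_r+\|\nabla\psi_1\|_s$ is small for suitable $r\ge s>2n$. For Westervelt's equation they require the same of $(u_0,u_1)$. Their theorem also covers more general nonlinearities, which are not treated here.

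Both results force the initial pressure $u_0$ to be small in a Hölder norm.

### New results

Let $G=(-\Delta)^{-1}$ with zero Dirichlet condition, and define the *Kato norm*
$$
[v]=\big\|G(|v|^2)\big\|_\infty^{1/2}.
$$
It scales like $\|v\|_n$, and $[v]\le C_r\|v\|_r$ for $r>\max\{n,2\}$. From the data define
$$
\begin{gathered}
\varphi(t)=g(t)-a\int_t^\infty g(s)\,ds,\\
b\Delta w_0=(1-2ku_0)u_1+2\kappa v_0\cdot\nabla u_0,\qquad w_0|_\Gamma=\varphi(0),\\
y_0=w_0-u_0,\qquad h=v_0+\tfrac\kappa a\nabla y_0 .
\end{gathered}
$$
Then $w_0,y_0\in W^2_p$. For (2) we simply have $y_0=a\psi_0$, $w_0=\psi_1+a\psi_0$, $h=0$ and $\varphi=0$. Write $f^\pm=\max\{\pm f,0\}$.

**Theorem 1.** *For all $\delta,M>0$ there is $\varepsilon>0$ with the following property. Suppose that admissible data satisfy*
$$
\|w_0\|_\infty+\|y_0\|_\infty\le M,\qquad \|w_0^+\|_\infty+\|y_0^-\|_\infty\le\frac1{2k}-\delta,\tag{H1}
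$$
$$
\|u_0-ku_0^2\|_{H^{-1}}+\|y_0\|_1+[v_0]+[h]+\sup_{\mathbb R_+\times\Gamma}|\varphi|\le\varepsilon.\tag{H2}
$$
*Then (1) has a unique global solution. It satisfies $u\in E_\omega$, $u\le\frac1{2k}-\frac\delta2$ and*
$$
\|u(t)\|_{2,p}+\|u_t(t)\|_{W_p^{2-2/p}}+\|v(t)-h\|_{W^1_p}+\|v_t(t)\|_{W^1_p}\le Ke^{-\omega t},
$$
*where $K$ depends on the data. The solution map into $E_\omega$ is defined and analytic in a neighbourhood of these data.*

The number $\varepsilon$ does not depend on the admissible norm of the data. Data that are small in that norm satisfy (H1) and (H2), so Theorem 1 contains [MW, Theorem 1]. As in that paper, the further regularity of $v_t=-\kappa\nabla u$ follows from $u\in E_\omega$, and finite time intervals are treated by extending the data.

**Corollary 2.** *Let $r>\max\{n,2\}$ and $\delta,M>0$. Consider admissible data with $g=0$ and $-M\le u_0\le\frac1{2k}-\delta$. There is a unique global solution, with $u\in E_\omega$, in each of the following cases:*

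*(a) for (2), if $\|\nabla\psi_0\|_r+\|\psi_1-k\psi_1^2\|_{H^{-1}}$ is small enough, and in particular if $\|\nabla\psi_0\|_r+\|\psi_1\|_1$ is small enough;*

*(b) for Westervelt's equation, if $\|u_0\|_1+\|u_1\|_{r/2}$ is small enough.*

*Proof.* In (a), $\|y_0\|_\infty$ and $[v_0]$ are small. In (b), $\|w_0\|_\infty$ is small. Apply Theorem 1 with $\delta/2$ and a larger $M$. ∎

For example, fix $f\in C_c^\infty(\Omega)$ with $|f|<1/(4k)$. Take $\psi_0=0$ and define $\psi_1<1/(2k)$ by $\psi_1-k\psi_1^2=f\sin(Nx_1)$. The solution is global for large $N$, although neither its amplitude nor its energy is small.

*Remark.* Corollary 2 also gives global existence and decay for the data of [BW], which lie in $C^2\times C^{1+\iota}$ and vanish on $\Gamma$. By [BW, §3], (2) has a local solution with $\psi,\psi_t$ continuous into $C^1(\overline\Omega)$ and of class $C^{2,1}$ for $t>0$. Time difference quotients of $\psi_t$ solve linear parabolic equations with locally uniformly bounded right-hand sides. The $L_p$ estimates give $\psi_t\in E(J)$ on compact intervals of positive times, so the corollary applies at a small positive time. For Westervelt's equation, $u\in E(J)$ is immediate.

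**Theorem 3 (sharpness).** *Let $n\ge2$, $\kappa>0$ and $\varepsilon>0$. Let $T^*$ be the maximal existence time for (2).*

*(a) Let $\beta_1,\beta_2\in(0,\frac1{2k})$ with $\beta_1+\beta_2>\frac1{2k}$. There are $\psi_0,\psi_1\in C_c^\infty(\Omega)$ satisfying (H2) and*
$$
0\le w_0\le\beta_1,\qquad-\beta_2\le y_0\le0,\qquad 0\le u_0\le\max\{\beta_1,\beta_2\},
$$
*for which $T^*\le\varepsilon$.*

*(b) There is $\psi_0\in C_c^\infty(\Omega)$ with $\|\psi_0\|_\infty+\|\nabla\psi_0\|_n\le\varepsilon$ such that $T^*\le a^{-1}\log4$ when $\psi_1=0$.*

Thus, for $n\ge2$ and $\kappa>0$, the constant $1/(2k)$ in (H1) and the range $r>n$ in Corollary 2(a) are optimal. Theorem 3 concerns nondegenerate strong solutions and makes no claim about weaker continuations.

**Method.** The unknown $\psi_t+a\psi$ also appears in [BW]. It is analogous to the effective viscous flux in the small-energy theory of compressible fluids [H, HLX]. Kato norms come from Schrödinger theory [AS], and the exponential substitution below is classical [LSU]. The main step is to absorb the velocity terms into time-independent barriers, which need no bounds on derivatives of the coefficient $1-2ku$. The Krylov–Safonov estimate then shows that the effective flux becomes small after a short initial layer.

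## 2. Preliminaries

Constants $C$ depend only on the fixed parameters, including $\delta$ and $M$. Constants $K$ may depend on the solution.

Put $\theta=n/(2p)<1$ and $q=p(2-\theta)/(1-\theta)$. We use the Gagliardo–Nirenberg inequalities
$$
\begin{gathered}
\|f\|_\infty\le C\|f\|_{2,p}^\theta\|f\|_p^{1-\theta},\qquad \|\nabla f\|_{2p}^2\le C\|f\|_\infty\|f\|_{2,p},\\
\|f\|_\infty+\|\nabla f\|_{2p}\le\mu\|f\|_{2,p}+C_\mu\|f\|_p\quad(\mu>0).
\end{gathered}\tag{3}
$$
Let $Y_s(J)=W^1_s(J;L_p)\cap L_s(J;W^2_p)$. For compact $J$ let $X(J)=C^1(J;L_p)\cap C(J;W^2_p)$. Since $2/q+n/p<2$,
$$
E(J)\subset X(J)\subset Y_q(J)\subset C(J\times\overline\Omega).
$$
The space $X(J)$ is closed under products and smooth compositions.

We use two classical linear results.

**Maximal regularity** ([DHP], [LSU, §IV.9]). The Dirichlet Laplacian has maximal $L_s(\mathbb R_+;L_p)$-regularity for $1<s<\infty$. Moreover, let $A$ be continuous and positive on $[t_0,T]\times\overline\Omega$. For $f\in L_s((t_0,T)\times\Omega)$, the problem
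$$
\zeta_t-A\Delta\zeta=f,\qquad\zeta|_\Gamma=0,\qquad\zeta(t_0)=\zeta_0\in C_c^\infty(\Omega)\tag{4}
$$
has a unique solution in $W^1_s(L_s)\cap L_s(W^2_s)$, with the corresponding estimate.

**The Krylov–Safonov estimate up to the boundary** ([KS], [L, Ch. VII]). Suppose also that $\Lambda^{-1}\le A\le\Lambda$ and that $f$ is bounded. For $0<\sigma\le1$ and $t,t'\in[t_0+\sigma,T]$,
$$
\|\zeta(t)-\zeta(t')\|_\infty\le C\big(|t-t'|/\sigma\big)^{\vartheta}\big(\sup|\zeta|+\sigma\sup|f|\big).\tag{5}
$$
Here $C$ and $\vartheta\in(0,1)$ depend only on $\Omega$ and $\Lambda$.

### Local solutions

With $\alpha=1-2ku$ and $v=v_0-\kappa\int_0^t\nabla u$, equation (1) reads
$$
\alpha u_{tt}-b\Delta u_t=\mathcal F(u):=c^2\Delta u+2ku_t^2+2\kappa^2|\nabla u|^2-2\kappa v\cdot\nabla u_t.\tag{6}
$$

**Lemma 4.** *Admissible data with $\max u_0<1/(2k)$ have a unique maximal solution, defined on $[0,T^*)$. If $u\in E(0,T^*)$ and $\sup u<1/(2k)$, then $T^*=\infty$.*

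*Proof.* Write $u=u^*+z$, where $z\in E(0,T)$ has zero initial and boundary traces. The operator $z\mapsto(1-2ku_0)z_{tt}-b\Delta z_t$ is an isomorphism onto $L_p((0,T)\times\Omega)$, with inverse bounded uniformly for $T\le1$. By (3) and integration in time, as $T\to0$,
$$
\|z\|_{L_\infty(W^2_p)}+\|z_t\|_{L_\infty(L_p)}+\|z_t\|_{L_p(L_\infty)}+\|\nabla z_t\|_{L_p(L_{2p})}\le o(1)\|z\|_E .
$$
Hence, on the unit ball, the map $z\mapsto\mathcal F(u)+2k(u-u_0)u_{tt}$ into $L_p((0,T)\times\Omega)$ has size and Lipschitz constant $o(1)$. The contraction principle gives local existence and uniqueness.

Suppose the last hypotheses hold and $T^*<\infty$. Extend $u-u^*$ past $T^*$ by higher-order reflection in time, which preserves its zero boundary values. Restarting at $T^*$ contradicts maximality. ∎

### Reformulation

Set
$$
\begin{gathered}
y=y_0+a\int_0^tu,\qquad w=u+y,\qquad \xi=v-h,\qquad m=u-ku^2-|v|^2,\\
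\mathcal L=\alpha\partial_t-b\Delta,\qquad (\mathcal Ef)(t)=a\int_0^te^{-a(t-s)}f(s)\,ds.
\end{gathered}
$$
Equation (1) says that $m_{tt}=b\Delta w_t$. The definition of $w_0$ says that $m_t(0)=b\Delta w_0$. Therefore
$$
\begin{gathered}
m_t=b\Delta w,\qquad w|_\Gamma=\varphi,\qquad y=e^{-at}y(0)+\mathcal Ew,\\
\xi=-\tfrac\kappa a\nabla y=e^{-at}\xi(0)-\tfrac\kappa a\mathcal E\nabla w.
\end{gathered}\tag{7}
$$
Expanding $m_t=b\Delta w$ gives
$$
\mathcal Lw=a\alpha u+Q,\qquad Q=-2\kappa v\cdot\nabla u=-2v\cdot(\kappa\nabla w+a\xi).\tag{8}
$$
Applying $\mathcal E$ to it instead gives
$$
b\Delta\mathcal Ew=a\big(m-e^{-at}m(0)-\mathcal Em\big).\tag{9}
$$
These identities remain valid when the origin of time is shifted.

### Comparison

For $0<\tau\le\infty$ let $G_\tau=(\tau^{-1}-\Delta)^{-1}$ with zero Dirichlet condition. Then $G_\tau1\le\tau$, and $0\le G_\tau V\le GV$ for $V\ge0$. Also $G=G_\tau+\tau^{-1}GG_\tau$.

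**Lemma 5.** *Let $\alpha\in X([0,T])$ be any strictly positive function. Let $z\in Y_q(0,T)$ satisfy $z\le0$ on the parabolic boundary.*

*(i) If $\mathcal Lz+B\cdot\nabla z\le0$ for a bounded vector field $B$, then $z\le0$.*

*(ii) If $\mathcal Lz\le V(x)$ with $0\le V\in L_p(\Omega)$, then $z\le b^{-1}GV$. If also $b/\alpha\le\Lambda$ and $T\le\tau$, then $z\le b^{-1}e^{\Lambda}G_\tau V$.*

*Proof.* Since $\alpha_t$ is bounded in $L_p$ and $p>n/2$, testing with $z^+$ gives
$$
\frac12\frac d{dt}\int\alpha(z^+)^2+b\|\nabla z^+\|_2^2\le\frac12\int\alpha_t(z^+)^2-\int z^+B\cdot\nabla z^+\le\frac b2\|\nabla z^+\|_2^2+K\|z^+\|_2^2 .
$$
Gronwall's lemma proves (i). For (ii), compare with $b^{-1}GV$ and with $b^{-1}e^{\Lambda t/\tau}G_\tau V$. ∎

We need three further calculations. Let $\chi(t)>0$ satisfy $0\le\chi'\le a\chi$, and put $W=\chi w$. The function $F=\frac12(1+2ky)w^2-\frac{2k}3w^3$ satisfies $F_t=\alpha ww_t+kauw^2$. Multiplying (8) by $\chi^2w$ therefore gives
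$$
b|\nabla W|^2\le\tfrac b2\Delta(W^2)-(\chi^2F)_t+C|W|(|W|+\chi|u|)+\chi|W||Q|,\qquad|\chi^2F|\le CW^2.\tag{10}
$$
Here $C$ depends on bounds for $|w|$ and $|y|$, but not on a lower bound for $\alpha$.

Next, for $0<\tau\le\infty$,
$$
G_\tau\Delta\Psi\le\|\Psi\|_\infty\qquad(0\le\Psi\in W^2_p).\tag{11}
$$
Indeed, $z=G_\tau\Delta\Psi+\Psi$ solves $(\tau^{-1}-\Delta)z=\tau^{-1}\Psi$ with $z=\Psi$ on $\Gamma$, so $z\le\|\Psi\|_\infty$.

Finally, for bounded $W$ and $0<|\mu|\le1$, the function $Z_\mu=(e^{\mu W}-1)/\mu$ satisfies
$$
\mathcal LZ_\mu=e^{\mu W}\big(\mathcal LW-b\mu|\nabla W|^2\big),\qquad|Z_\mu-W|\le C|\mu|W^2.\tag{12}
$$

## 3. A regularity criterion

**Proposition 6.** *For each $\Lambda\ge1$ there is $\theta_1>0$, independent of the data, with the following property. Suppose that a maximal solution satisfies $\Lambda^{-1}\le b/\alpha\le\Lambda$ and*
$$
e^{\omega t}\|w(t)\|_\infty\in(L_p\cap L_\infty)(0,T^*),\qquad\limsup_{t,t'\uparrow T^*}\|u(t)-u(t')\|_\infty<\theta_1.
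$$
*Then $T^*=\infty$ and $u\in E_\omega$.*

*Proof.* **Step 1: a linear estimate.** Put $A=b/\alpha$ and let $s\in\{p,q\}$. Let $C_0$ be a common maximal-regularity constant for the operators $\partial_t-A_0\Delta$ with constant $A_0\in[\Lambda^{-1},\Lambda]$. We use a norm on $Y_s$ that dominates $\|\Delta z\|_{L_s(L_p)}$.

If $\theta_1$ is small, there is $t_\sharp<T^*$ such that $|A(t)-A(t_\sharp)|\le1/(4C_0)$ for $t\ge t_\sharp$. Take a finite smooth partition of unity $(\pi_i)$ on $\overline\Omega$ such that $A(t_\sharp)$ oscillates by at most $1/(4C_0)$ on each support.

Let $t_\sharp\le t_0<T<T^*$, and let $z\in Y_s(t_0,T)$ vanish on the parabolic boundary. Apply the constant-coefficient estimate to each $\pi_iz$ and absorb the coefficient error. Then sum, and absorb the first-order commutators by interpolation. This gives
$$
\|z\|_{Y_s(t_0,T)}\le K_\sharp\big(\|z_t-A\Delta z\|_{L_s(t_0,T;L_p)}+\|z\|_{L_s(t_0,T;L_p)}\big)+K\tag{13}
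$$
with $K=0$, where $K_\sharp$ is independent of $t_0$ and $T$.

Now suppose only that $z\in Y_s(t_0,T)$ for all $T<T^*$, and that $z$ has the boundary values of some $z^*\in Y_s(\mathbb R_+)$. Apply the estimate to $\varpi(t)(z-z^*)$, where the cutoff $\varpi$ vanishes at $t_0$ and equals one from some time $t_0'<T^*$ on. We obtain (13) with a constant $K$ independent of $T$.

**Step 2: estimates for $w$.** By (7) and $\omega<a$, we have $e^{\omega t}\|u\|_\infty\in L_p\cap L_\infty$. For $t\ge t_0$ put $\tilde y=a\int_{t_0}^te^{-a(t-t')}w(t')\,dt'$. Then $\sup_t\|\tilde y\|_\infty\to0$ as $t_0\uparrow T^*$, and
$$
v=h+e^{-a(t-t_0)}\xi(t_0)-\tfrac\kappa a\nabla\tilde y.
$$
Given $\mu>0$, inequality (3) shows that, for $t_0$ close enough to $T^*$,
$$
\|v\cdot\nabla u\|_p\le\big(K+C\|\tilde y\|_\infty^{1/2}\|\tilde y\|_{2,p}^{1/2}\big)\|u\|_\infty^{1/2}\|u\|_{2,p}^{1/2}\le\mu\big(\|u\|_{2,p}+\|\tilde y\|_{2,p}\big)+K\|u\|_\infty .
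$$
Young's convolution inequality gives, on $(t_0,T)$,
$$
\|e^{\omega t}u\|_{L_s(W^2_p)}+\|e^{\omega t}\tilde y\|_{L_s(W^2_p)}\le C\|e^{\omega t}w\|_{Y_s}+K.
$$
Use (8) in (13), with $z=e^{\omega t}w$ and $z^*=e^{\omega t}(u^*-a\int_t^\infty u^*)$. Choosing first $\mu$ and then $t_0$, we absorb the second-order terms and get a bound independent of $T$. Since $u_t=w_t-au$, it follows that
$$
e^{\omega t}u\in Y_p(0,T^*)\cap Y_q(0,T^*).\tag{14}
$$
In particular, $v$ is bounded in $W^1_p\subset L_{2p}$.

**Step 3: estimates for $u_t$.** By (3), $\|u_t^2\|_p\le C\|u_t\|_p^{2-\theta}\|u_t\|_{2,p}^\theta$. Hence for every $\mu>0$,
$$
\|\mathcal F(u)\|_p\le\mu\|u_t\|_{2,p}+K\big(\|u\|_{2,p}+\|u_t\|_p+\|u_t\|_p^{q/p}\big).
$$
By (14), the last bracket multiplied by $e^{\omega t}$ lies in $L_p(0,T^*)$. Use (6) in (13), with $s=p$, $z=e^{\omega t}u_t$ and $z^*=e^{\omega t}u^*_t$. This gives $e^{\omega t}u\in E(0,T^*)$. Lemma 4 now gives $T^*=\infty$. ∎

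## 4. The initial layer

We will choose a small $\nu$ in Section 5, then $\tau$ depending on $\nu$, and finally $\varepsilon$ depending on $\tau$. The constants $C$ are independent of all three.

The operator $G:L_\infty\to C(\overline\Omega)$ is compact. Hence (H1) and (H2), with $\varepsilon$ small enough, imply
$$
\|G(u_0-ku_0^2)\|_\infty+\|G|y_0|\|_\infty+[v_0]+[h]+\sup|\varphi|\le\tau^2.\tag{15}
$$
We will maintain the bounds
$$
|w|,|y|\le M+2,\qquad u\le\tfrac1{2k}-\tfrac\delta2.\tag{16}
$$
They fix the constant $\Lambda$ in (5) and in Proposition 6.

**Proposition 7.** *If $\tau$ is small, then $T^*>\tau$, the bounds (16) hold on $[0,\tau]$, and*
$$
\|w(\tau)\|_\infty\le C\tau^{\vartheta/2},\qquad\|y(\tau)-y_0\|_\infty\le C\tau,\qquad[\xi(\tau)]^2\le C\tau .
$$

*Proof.* By (H1), the bounds (16) hold strictly at $t=0$. Suppose they hold on $[0,T]$, where $T\le\tau$ and $T<T^*$. Then $|y-y_0|\le C\tau$.

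**Step 1: the velocity.** Define the $L_p(\Omega)$ functions
$$
D=\int_0^T|\nabla w|^2dt,\qquad V=|h|^2+|\xi(0)|^2+\tau D.
$$
By (7) and (8),
$$
|v|^2+|\xi|^2\le CV,\qquad|Q|\le b\mu|\nabla w|^2+C\mu^{-1}V\quad(0<\mu\le1).\tag{17}
$$
Integrate (10) with $\chi=1$, and use (17) with $\mu=1/(2M+4)$. This gives
$$
D\le\Delta\int_0^Tw^2dt+C+C\tau V.\tag{18}
$$
Apply $G_\tau$ and use (11) to get $\|G_\tau D\|_\infty\le C\tau+C\tau\|G_\tau V\|_\infty$. By (15), $\|G_\tau V\|_\infty\le C\tau^2+\tau\|G_\tau D\|_\infty$. For small $\tau$, these inequalities and the resolvent identity give
$$
\|G_\tau V\|_\infty\le C\tau^2,\qquad\|GV\|_\infty\le C\tau.\tag{19}
$$

**Step 2: comparison with a linear solution.** Since $|w_0|\le\tau^2$ on $\Gamma$, there is $\zeta_0\in C_c^\infty(\Omega)$ with $\|\zeta_0-w_0\|_\infty\le2\tau^2$. Let $\zeta$ solve (4) with $t_0=0$, $A=b/\alpha$ and $f=0$. By (8), (12) and (17),
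$$
\pm\mathcal L(Z_{\pm\tau}-\zeta)\le C(1+\tau^{-1}V).
$$
On the parabolic boundary, $|Z_{\pm\tau}-\zeta|\le C\tau$. Lemma 5(ii) and (19) give
$$
|w-\zeta|\le C\tau.\tag{20}
$$
By the maximum principle for $\zeta$, we get $|w|\le M+C\tau$ and
$$
u=w-y\le\|w_0^+\|_\infty+\|y_0^-\|_\infty+C\tau\le\tfrac1{2k}-\delta+C\tau .
$$
Thus (16) improves strictly, and so it persists on $[0,\tau]\cap[0,T^*)$.

Suppose $T^*\le\tau$. By (5), $\zeta(t)$ converges uniformly as $t\uparrow T^*$. So does $y(t)$, because $y_t=au$ is bounded. By (20), the limiting oscillation of $u$ is at most $C\tau<\theta_1$. This contradicts Proposition 6. Hence $T^*>\tau$, and we take $T=\tau$.

**Step 3: smallness of $w(\tau)$.** Let $R=Gm$, and let $H(t)$ be the harmonic extension of $\varphi(t)$. Then $|H|\le\tau^2$, and (7) gives
$$
R_t=-b(w-H),\qquad-\Delta R=(1-ku)u-|v|^2.
$$
Consequently
$$
(1-ku)R_t-b\Delta R=-b(1-ku)(y-H)-b|v|^2.
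$$
Here $1-ku\ge\frac12$, and the right side is at most $C(|y_0|+\tau+V)$ in absolute value. Also $|R(0)|\le2\tau^2$ and $R|_\Gamma=0$. Lemma 5(ii), (15) and (19) give $|R|\le C\tau^2$.

It follows that the average of $w(\cdot,x)$ over $[\tau-\tau^{3/2},\tau]$ is $O(\tau^{1/2})$, uniformly in $x$. By (20), and by (5) with $\sigma=\tau/2$, the oscillation of $w(\cdot,x)$ on this interval is $O(\tau^{\vartheta/2})$. This proves the bound on $w(\tau)$. The bound on $\xi(\tau)$ follows from (17) and (19). ∎

## 5. Global existence and decay

Move the origin of time to $\tau$, and write $y^\circ$ for the new initial value of $y$. Given $\nu>0$, Proposition 7 allows us to choose $\tau$ so that
$$
\begin{gathered}
\|w(0)\|_\infty+\|G|y^\circ|\|_\infty+[\xi(0)]+[h]+\sup|\varphi|\le\nu^2,\\
|y^\circ|\le M+1,\qquad-y^\circ\le\tfrac1{2k}-\tfrac{3\delta}4 .
\end{gathered}\tag{21}
$$

Fix $\omega'\in(\omega,\omega_0)$. Define a weight $\chi$ by
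$$
d(t)=\nu^{-2}\sup_{s\ge t}\|\varphi(s)\|_{C(\Gamma)},\qquad\frac1{\chi(t)}=e^{-\omega't}+\omega'\int_0^te^{-\omega'(t-s)}d(s)\,ds.
$$
Since $d\le1$ is nonincreasing, $d\le1/\chi\le1$. Also $(1/\chi)'=-\omega'(1/\chi-d)$. Hence
$$
\chi(0)=1,\qquad0\le\chi'\le\omega'\chi,\qquad\chi|\varphi|\le\nu^2.
$$
Moreover, $\varphi(t)=-\int_t^\infty(g_t+ag)$ and $e^{\omega t}\|g_t+ag\|_{C(\Gamma)}\in L_p(\mathbb R_+)$. Young's inequality therefore gives
$$
e^{\omega t}/\chi\in(L_p\cap L_\infty)(\mathbb R_+).\tag{22}
$$

**Proposition 8.** *Let $W=\chi w$ and let $\nu$ be small. If $|W|\le\nu$ on $[0,T]$, where $T<T^*$, then $|W|\le\nu/2$ on $[0,T]$.*

*Proof.* All constants below are independent of $T$. Put $\eta=\mathcal Ew$. Then $|\eta|\le\nu$, $\chi|\eta|\le C\nu$ and
$$
u=w-\eta-e^{-at}y^\circ=a^{-1}\eta_t-e^{-at}y^\circ,\qquad\chi|u|\le C\nu+|y^\circ|.\tag{23}
$$
In particular, (16) holds if $\nu\le\min\{1,\delta/8\}$.

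For integers $0\le j<T$ let $I_j=[j,j+1]\cap[0,T]$. Define
$$
\|f\|_*=\max_j\ \inf\big\{\|GV\|_\infty:\ V\in L_p(\Omega),\ |f(t,x)|\le V(x)\text{ a.e. on }I_j\times\Omega\big\}.
$$
This functional is monotone and subadditive. Summing a geometric series gives
$$
\Big\|\int_0^te^{-(a-\omega')(t-s)}|f(s)|\,ds\Big\|_*\le C\max_j\Big\|G\int_{I_j}|f|\,dt\Big\|_\infty\le C\|f\|_*.\tag{24}
$$

**Step 1: the velocity.** Put
$$
P=|h|^2+\chi^2|\xi|^2,\qquad D_*=\max_j\Big\|G\int_{I_j}|\nabla W|^2dt\Big\|_\infty<\infty .
$$
By (7), Cauchy–Schwarz, (21) and (24), we have $\|P\|_*\le C(\nu^4+D_*)$. By (8),
$$
\chi|Q|\le b|\nabla W|^2+CP.\tag{25}
$$
Integrate (10) over $I_j$ and apply $G$. Using (11), (21), (23) and (25), we obtain
$$
D_*\le C\nu^2+\nu D_*+C\nu\|P\|_* .
$$
For small $\nu$ it follows that
$$
\|P\|_*\le C\nu^2.\tag{26}
$$

**Step 2: time averages of $w$.** Write $m=a^{-1}\eta_t-N-|h|^2$, where
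$$
N=ku^2+\xi\cdot(\xi+2h)+e^{-at}y^\circ .
$$
By (23), $\chi|N|\le C(\nu^2+|y^\circ|+P)$. Thus $\|\chi N\|_*+\|G|N(0)|\|_\infty\le C\nu^2$. Identity (9) becomes
$$
\eta_t-b\Delta\eta=a(\eta-\mathcal E\eta)+S,\qquad S=a(N-\mathcal EN)+ae^{-at}\big(w(0)-N(0)\big).
$$
By (24), $\|\chi S\|_*\le C\nu^2$.

Using the Dirichlet heat semigroup, split $\eta=\eta_1+\eta_2$ with
$$
\eta_2(t)=a\int_0^te^{(t-s)(b\Delta-a)}(2\eta-\mathcal E\eta)(s)\,ds.\tag{27}
$$
Then $(\partial_t-b\Delta+a)\eta_1=S$, $\eta_1(0)=0$ and $\eta_1|_\Gamma=\mathcal E\varphi$. Apply Lemma 5(ii), with coefficient $1$, to $\pm e^{a(t-j)}\eta_1$ after subtracting a constant. For $t\in I_j$ this gives
$$
\|\eta_1(t)\|_\infty\le e^{-a(t-j)}\|\eta_1(j)\|_\infty+C\nu^2/\chi(j).
$$
Since $a>\omega'$, iteration yields $\chi\|\eta_1\|_\infty\le C\nu^2$.

The function $\eta_2$ has zero initial and boundary values and solves
$$
\partial_t\eta_2-b\Delta\eta_2-a(1-\mathcal E)\eta_2=a(2-\mathcal E)\eta_1 .
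$$
On a Dirichlet eigenfunction with eigenvalue $\lambda\ge\lambda_0$, the map $\eta_1\mapsto\eta_2$ is a convolution in time. Its Laplace symbol is $a(2s+a)/(s^2+b\lambda s+ab\lambda)$.

Let $s_1,s_2$ be the roots of the denominator, with $|s_1|\le|s_2|$. If they are nonreal, their real part is $-b\lambda/2$ and their modulus is at most $2a$. If they are real, then $b\lambda/2\le|s_2|\le b\lambda$, so $a\le-s_1\le2a$. In both cases $\operatorname{Re}s_i\le-\omega_0$ and $|s_1|\le2a$. The kernel is
$$
2ae^{s_2t}+a(2s_1+a)\int_0^te^{s_1(t-t')+s_2t'}dt',
$$
and its modulus is at most $a(2+5at)e^{-\omega_0t}$, uniformly in $\lambda$. Parseval's identity and Minkowski's inequality give $\chi\|\eta_2\|_2\le C\nu^2$. Hence $\chi\|\eta\|_2\le C\nu^2$.

Now use $\|e^{tb\Delta}\|_{L_{n+1}\to L_\infty}\le Ct^{-n/(2n+2)}$ in (27), and interpolate:
$$
\sup_t\chi\|\eta\|_\infty\le C\nu^2+C\sup_t\chi\|\eta\|_{n+1}\le C\nu^2+\tfrac12\sup_t\chi\|\eta\|_\infty .
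$$
Thus $\chi\|\eta\|_\infty\le C\nu^2$. Since $w=\eta+a^{-1}\eta_t$,
$$
\chi(t)\Big\|\int_{t'}^tw\,ds\Big\|_\infty\le C\nu^2\qquad(0\le t'\le t\le T,\ t-t'\le1).\tag{28}
$$

**Step 3: pointwise bounds.** By (8) and (23),
$$
\mathcal LW=\alpha f-a\alpha\chi e^{-at}y^\circ+\chi Q,\qquad f=\frac{\chi'}\chi W+a(W-\chi\eta),\qquad|f|\le C_1\nu .
$$
Take $[t_0,t]\subset[0,T]$ of length at most one. Let $\zeta$ solve (4) there, with $A=b/\alpha$, this $f$, and $\|\zeta_0-W(t_0)\|_\infty\le2\nu^2$. By (12) and (25),
$$
\pm\mathcal L(Z_{\pm1}-\zeta)\le C(\nu^2+|y^\circ|+P).
$$
The interval is covered by two of the $I_j$, and $|Z_{\pm1}-\zeta|\le C\nu^2$ on the parabolic boundary. Lemma 5(ii), (21) and (26) therefore give $|W-\zeta|\le C\nu^2$.

Put $t_1=\min\{1,1/(4C_1)\}$. If $t\le t_1$, take $t_0=0$. The maximum principle for $\zeta$ gives
$$
\|W(t)\|_\infty\le C\nu^2+C_1\nu t\le\nu/2 .
$$
If $t>t_1$, take $t_0=t-t_1$ and apply (5) with $\sigma=t_1/2$. For $t-\sqrt\nu\le t'\le t$ we obtain
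$$
\|W(t)-\chi(t)w(t')\|_\infty\le\|W(t)-W(t')\|_\infty+C\nu^{3/2}\le C\nu^{1+\vartheta/2}.
$$
Averaging in $t'$ and using (28) gives $\|W(t)\|_\infty\le C\nu^{1+\vartheta/2}+C\nu^{3/2}\le\nu/2$. ∎

**Proof of existence and decay in Theorem 1.** Choose $\nu$ as in Proposition 8, with $2\nu<\theta_1$. By (21) and continuity, $\|w(t)\|_\infty\le\nu/\chi(t)$ and (16) hold up to $T^*$. By (7) and (23), $\|y(t)\|_\infty+\|u(t)\|_\infty\le C/\chi(t)$.

Since $y_t=au$, it follows from (22) that $y(t)$ converges uniformly as $t\uparrow T^*$. The limiting oscillation of $u=w-y$ is therefore at most $2\nu$. Proposition 6 and (22) give $T^*=\infty$ and $u\in E_\omega$.

The stated decay of $u$, $u_t$ and $v_t$ follows from the trace embedding of $E(\mathbb R_+)$. Finally $y\to0$, so $y=-a\int_t^\infty u$. Hence $v-h=\kappa\int_t^\infty\nabla u$ decays at the same rate in $W^1_p$. ∎

## 6. Analytic dependence

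Let $E^0_\omega\subset E_\omega$ be the subspace with zero initial and boundary traces. With $u=u^*+z$, the expression $\alpha u_{tt}-b\Delta u_t-\mathcal F(u)$ is a continuous polynomial in $(z,u^*,v_0)\in E^0_\omega\times E_\omega\times(W_p^1)^n$. It takes values in $e^{-\omega t}L_p(\mathbb R_+\times\Omega)$. By the implicit function theorem and uniqueness, it suffices to invert its $z$-derivative at our solution. This derivative is $L_h+L'$, where
$$
\begin{aligned}
L_hz&=z_{tt}-c^2\Delta z-b\Delta z_t+2\kappa h\cdot\nabla z_t,\\
L'z&=-2k(uz)_{tt}-4\kappa^2\nabla u\cdot\nabla z+2\kappa\xi\cdot\nabla z_t-2\kappa^2\nabla u_t\cdot\int_0^t\nabla z .
\end{aligned}
$$
The contraction argument of Lemma 4, applied on finitely many short intervals, solves the linearized equation uniquely on every $[0,T_1]$. On functions vanishing on $[0,T_1]$, the norm of $L'$ tends to zero as $T_1\to\infty$. This follows from (3), $u\in E_\omega$ and the decay of $\xi$. By a Neumann series and translation invariance, it suffices to invert $L_h$.

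Let $\mathcal D=\{z\in W^2_p:z|_\Gamma=0\}$. Write $L_h$ as a first-order system for $(z,z_t)$ on $\mathcal D\times L_p$, with domain $\mathcal D\times\mathcal D$. It is a bounded perturbation of a triangular system with diagonal entries $0$ and $b\Delta-2\kappa h\cdot\nabla$. By (3), it has maximal regularity on bounded intervals, and so it generates an analytic semigroup. By [D], maximal regularity extends to $\mathbb R_+$ with weight $e^{\omega t}$ if the generator has no spectrum in $\operatorname{Re}\lambda\ge-\omega$.

For such $\lambda$ we must invert
$$
\lambda^2-(b\lambda+c^2)\Delta+2\kappa\lambda h\cdot\nabla:\ \mathcal D\to L_p .
$$
This operator is Fredholm of index zero, and it is invertible for $\lambda=0$. Suppose that $\lambda\ne0$ and that $z\ne0$ lies in its kernel. Put $\Phi=G|h|^2$, test $-\Delta\Phi=|h|^2$ with $|z|^2/(\Phi+\sigma)$, and let $\sigma\downarrow0$. This gives $\|hz\|_2\le[h]\|\nabla z\|_2$. Testing the equation for $z$ with $\bar z$ now yields
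$$
|s\lambda+b+c^2/\lambda|\le2\kappa[h],\qquad s=\|z\|_2^2/\|\nabla z\|_2^2\in(0,1/\lambda_0].
$$
For $s\in[0,1/\lambda_0]$ and $\operatorname{Re}\lambda\ge-\omega$, the left side has no zero, by the root calculation in Section 5. (For $s=0$ the only root is $-a$.) It tends to infinity as $\lambda\to0$. It is at least $b/4$ for large $|\lambda|$, because $\operatorname{Re}(s\lambda+b)\ge b/2$. Hence it has a positive lower bound, which is a contradiction when $[h]\le\varepsilon$ is small. This completes the proof of Theorem 1. ∎

## 7. Proof of Theorem 3

Assume $0\in\Omega$. Here $h=0$, $\varphi=0$ and $\xi=v$.

Smooth compactly supported data are admissible for every $p$, and their existence time does not depend on $p$. Indeed, suppose the solution for a larger exponent stopped earlier. It would be continuous and nondegenerate up to its stopping time, contradicting Proposition 6. We may therefore assume $p>n$, so that $v$ is continuous.

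### (a) The amplitude threshold

**The data.** Let $\tau\le\varepsilon$ be small and put $R=\tau^{1/4}$. The radius $r<R/2$ will be chosen below. Take $w_0\in C_c^\infty(B_{2R})$ with
$$
0\le w_0\le\beta_1,\qquad w_0=\beta_1\ \text{ for }r\le|x|\le R,\qquad w_0=0\ \text{ on }B_{r/2}.
$$
Let $f:\mathbb R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,\frac12]$ and to $1$ on $[1,\infty)$. Set
$$
y_0=-\beta_2f\big(N^{-1}\log\log(1/|x|)\big)
$$
near $0$, and extend it by zero. For large $N$, it is smooth and supported in $B_{r/2}$, with $y_0(0)=-\beta_2$.

The Newtonian or logarithmic potential of a nonnegative radial function is largest at the origin. Therefore
$$
[\nabla y_0]^2\le C\int_0^{r/2}s\log(1/s)\,y_0'(s)^2\,ds\le C/N.
$$
Put $\psi_0=y_0/a$ and $\psi_1=w_0-y_0$, and take $N$ so large that $[v_0]^2\le\tau$. For small $\tau$ these data satisfy (H2) and the stated amplitude bounds.

**Comparison.** Suppose $T^*>\tau$. As long as $t\le\tau$ and $|w|\le\beta_1+1$, we have $|y-y_0|\le C\tau$ and $0<\alpha\le\bar\alpha$ for a fixed $\bar\alpha$. Inequalities (17) and (18) did not use a lower bound for $\alpha$. Applying $G$ to (18) gives $\|GV\|_\infty\le C\tau$. By (12),
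$$
\pm\mathcal LZ_{\pm\sqrt\tau}\le C\alpha+C\tau^{-1/2}V.
$$
Use Lemma 5 with the barrier $Ct+C\tau^{-1/2}GV$. For every smooth $\zeta$ we obtain
$$
w\ge\zeta-C\sqrt\tau\quad\text{if }\mathcal L\zeta\le0\text{ and }\zeta\le w\text{ on the parabolic boundary},\tag{29}
$$
and the corresponding upper bound for supersolutions.

Constant functions $\zeta$ give $-C\sqrt\tau\le w\le\beta_1+C\sqrt\tau$. So all these estimates persist on $[0,\tau]$. Outside $B_r$ they also give $\alpha\ge\alpha_0:=(1-2k\beta_1)/2$.

**A subsolution.** Put $\lambda=4b/\alpha_0$, $\gamma=b/(\lambda\bar\alpha)$, $s_0=4r^2/\lambda$ and $s=t+s_0$. For $\Phi=(s/s_0)^{-\gamma}e^{-|x|^2/(\lambda s)}$ we compute
$$
\mathcal L\Phi=\frac\Phi s\Big(-\alpha\gamma+\frac{2nb}\lambda+\frac{|x|^2}{\lambda s}\Big(\alpha-\frac{4b}\lambda\Big)\Big)\ge0 .
$$
Indeed, the last term in the bracket is nonnegative outside $B_r$, and at least $-b/\lambda$ inside $B_r$.

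The derivatives of $f(|x|/R)$ are supported where $\alpha\ge\alpha_0$. Hence, for a large fixed $C_2$, the function
$$
\zeta=\beta_1\big(1-f(|x|/R)-2\Phi\big)-C_2t/R^2
$$
satisfies $\mathcal L\zeta\le0$. It lies below $w$ on the parabolic boundary, because $2\Phi(0,\cdot)\ge1$ on $B_r$.

Choose $r$ so that $(s_0/\tau)^\gamma\le\sqrt\tau$. Then (29) gives
$$
u(\tau,0)=w(\tau,0)-y(\tau,0)\ge\beta_1+\beta_2-C\sqrt\tau>\tfrac1{2k}
$$
for small $\tau$. This is a contradiction. ∎

### (b) Failure at the exponent $n$

**A weight.** For $0<r<1$ put
$$
s=(r^2+|x|^2)^{1/2},\qquad\ell=\log(R_0/s),\qquad L=\log\ell,\qquad
\rho=\begin{cases}s^{-1}\ell^{-1},&n=2,\\ s^{-1}\ell^{-1/2},&n\ge3.\end{cases}
$$
Here $R_0$ is fixed so that $\ell\ge4$ on $\Omega$. Direct calculation gives
$$
-\Delta L=\frac{n-2}{s^2\ell}+\frac{2r^2}{s^4\ell}+\frac{|x|^2}{s^4\ell^2}\ge\rho^2,\qquad|\nabla L|\le\rho.\tag{30}
$$
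In particular $G\rho^2\le L$. Uniformly in $r$, we also have $1\le L\le C\rho$, $\|\rho\|_n+\|G(L^2)\|_\infty\le C$ and
$$
\int_\Omega|x-x'|^{1-n}\rho(x')^2\,dx'\le C\rho(x).\tag{31}
$$
To check (31), split the integral into three regions, with $s$ and $\ell$ evaluated at $x$.

* The region $|x-x'|\le s/2$ contributes at most $Cs\rho(x)^2$.
* The rest of $\{|x'|\le2s\}$ contributes at most $Cs^{1-n}\int_{\Omega\cap B_{2s}}\rho^2\le C/(s\ell)$.
* For $|x'|>2s$ we have $|x-x'|\ge|x'|/2$ and $\rho(x')^2\le s^{-1/2}\ell^{-1}|x'|^{-3/2}$. This region also contributes at most $C/(s\ell)$.

We use the classical Green function estimates [GGS, Ch. 4]. These give $|\nabla_xG(x,x')|\le C|x-x'|^{1-n}$, and they show that $G(0,x')$ is comparable to the fundamental solution near $0$. Fix a cutoff $\varpi\in C_c^\infty(\Omega;[0,1])$ equal to one near $0$. Since $-L$ is a primitive of $1/(s\ell)$ in $s$, integration in polar coordinates gives
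$$
G(\varpi^2\rho^2)(0)\ge c_0L(0)
$$
for small $r$, with a fixed $c_0>0$.

**The data.** Fix a large number $K_0$. For small $\mu>0$ choose $r$ so that $\mu^2L(0)=K_0$, and set
$$
\psi_0=\frac\mu{2\kappa N}\,\varpi\rho\sin(Nx_1),\qquad\psi_1=0 .
$$
For large $N$ we have
$$
|w_0|=|y_0|\le\mu^2,\qquad|v_0|\le\mu\rho,\qquad P_0:=G(|v_0|^2)(0)\ge c_0K_0/10,
$$
where the last inequality uses the Riemann–Lebesgue lemma. Also $\|\psi_0\|_\infty+\|\nabla\psi_0\|_n\le C\mu$.

Put $t_1=a^{-1}\log2$ and $t_2=a^{-1}\log4$, and suppose that $T^*>t_2$. The constants below are independent of $K_0$, $\mu$ and $N$.

**Pointwise bounds.** Let $\Theta=C_3\mu^2e^{3at}L$ with $C_3=\max\{2,22a/b\}$. We claim that, for small $\mu$,
$$
|w|\le\Theta,\qquad|v|\le2\mu\rho\qquad\text{on }[0,t_2].\tag{32}
$$
Both bounds hold strictly at $t=0$. While they hold, (7) gives $|y|\le\mu^2+\Theta/3$, so $|u|\le2\Theta$. By (8) and (30), for $4\kappa\mu\le b/2$,
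$$
\big|(\mathcal L+2\kappa v\cdot\nabla)w\big|=\big|a\alpha u-2a|v|^2\big|\le2a\alpha\Theta+8a\mu^2\rho^2\le(\mathcal L+2\kappa v\cdot\nabla)\big(\tfrac34\Theta\big).
$$
Lemma 5(i) gives $|w|\le\frac34\Theta$.

Next, $|m|\le C\mu^2\rho^2$, and (9) reads
$$
b\,\mathcal Ew=-aG\big(m-e^{-at}m(0)-\mathcal Em\big).\tag{33}
$$
By (31), $|\nabla\mathcal Ew|\le C\mu^2\rho$. Hence (7) gives
$$
|v-e^{-at}v_0|\le C\mu^2\rho.\tag{34}
$$
So $|v|\le\frac32\mu\rho$ for small $\mu$, and (32) follows by continuity.

**The contradiction.** By (32) and (34),
$$
m=-e^{-2at}|v_0|^2+O(\mu^2L^2+\mu^3\rho^2).
$$
Thus $Gm(t,0)=-e^{-2at}P_0+O(\mu^2+\mu K_0)$. Insert this in (33) and use $\mathcal E(e^{-2at})=e^{-at}-e^{-2at}$. We obtain
$$
y(t,0)=-\frac{2aP_0}b\big(e^{-at}-e^{-2at}\big)+O(\mu^2+\mu K_0).
$$
Since $y_t=au<a/(2k)$,
$$
\frac{aP_0}{8b}+O(\mu^2+\mu K_0)=y(t_2,0)-y(t_1,0)<\frac{\log2}{2k}.
$$
Choose $K_0$ with $ac_0K_0/(80b)>(\log2)/k$, and then choose $\mu$ small. This gives a contradiction, so $T^*\le t_2$. ∎

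## References

[AS] M. Aizenman, B. Simon, Brownian motion and Harnack inequality for Schrödinger operators, *Comm. Pure Appl. Math.* 35 (1982).

[BW] T. Boudjeriou, M. Winkler, Global smooth behavior in Kuznetsov and Westervelt type viscous wave equations: A unifying approach covering $W^{1,q}$-small initial data, arXiv:2609.02795 (2026).

[D] G. Dore, $L^p$ regularity for abstract differential equations, in *Functional Analysis and Related Topics, 1991*, Lecture Notes in Math. 1540, Springer, 1993.

[DHP] R. Denk, M. Hieber, J. Prüss, Optimal $L^p$–$L^q$-estimates for parabolic boundary value problems with inhomogeneous data, *Math. Z.* 257 (2007).

[GGS] F. Gazzola, H.-C. Grunau, G. Sweers, *Polyharmonic Boundary Value Problems*, Lecture Notes in Math. 1991, Springer, 2010.

[H] D. Hoff, Global solutions of the Navier–Stokes equations for multidimensional compressible flow with discontinuous initial data, *J. Differential Equations* 120 (1995).

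[HLX] X. Huang, J. Li, Z. Xin, Global well-posedness of classical solutions with large oscillations and vacuum to the three-dimensional isentropic compressible Navier–Stokes equations, *Comm. Pure Appl. Math.* 65 (2012).

[KL] B. Kaltenbacher, I. Lasiecka, An analysis of nonhomogeneous Kuznetsov's equation: local and global well-posedness; exponential decay, *Math. Nachr.* 285 (2012).

[KS] N. V. Krylov, M. V. Safonov, A certain property of solutions of parabolic equations with measurable coefficients, *Izv. Akad. Nauk SSSR Ser. Mat.* 44 (1980).

[L] G. M. Lieberman, *Second Order Parabolic Differential Equations*, World Scientific, 1996.

[LSU] O. A. Ladyzhenskaya, V. A. Solonnikov, N. N. Ural'tseva, *Linear and Quasi-linear Equations of Parabolic Type*, Amer. Math. Soc., 1968.

[MU] K. Mizohata, S. Ukai, The global existence of small amplitude solutions to the nonlinear acoustic wave equation, *J. Math. Kyoto Univ.* 33 (1993).

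[MW] S. Meyer, M. Wilke, Global well-posedness and exponential stability for Kuznetsov's equation in $L_p$-spaces, *Evol. Equ. Control Theory* 2 (2013); arXiv:1209.1456.
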